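\documentclass[aps,prd,onecolumn,nofootinbib,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nS}{n_{\mathcal{S}}}

\begin{document}

\title{Energy-dependent Rainbow $f(R)$ Gravity:\\
an ACT-compatible Starobinsky Model with Standard Reheating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rainbow deformations of $f(R)$ gravity have been proposed as a way
to reconcile the Starobinsky model with the ACT data. We first show
that the rainbow functions used so far, which depend only on time,
are a choice of coordinates and leave the primordial spectra
unchanged. We then construct a local action in which the deformation
is physical. It has exactly the flat cosmological solutions of
$f(R)$ gravity, and its scalar and tensor modes are ghost-free and
obey one dispersion relation, $\omega^2=p^2+p^4/\Lambda^2$. Because
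the Jordan frame Hubble rate varies during $R^2$ inflation, the
spectral index shifts at first order in $1/N$, and we obtain the
shift in closed form. Taking $\Lambda$ equal to the scalaron mass,
with reheating by scalaron decay, we find $\nS\simeq1-1.34/N\simeq
0.975$, which is $0.2\sigma$ from the ACT value, together with
$r\simeq0.004$ and a blue tensor tilt $n_T\simeq0.012$. No kination
era is needed. The spectral index stays in the $68\%$ ACT interval
for reheating temperatures from $10^2\,$GeV up to instantaneous
reheating, and also when $\Lambda$ is varied by a factor of $300$.
\end{abstract}

\maketitle

\section{Introduction}

Inflation \cite{Starobinsky,Guth,Linde} explains the origin of the
primordial perturbations, and the Cosmic Microwave Background (CMB)
is now measured well enough to test its simplest models. The Atacama
Cosmology Telescope (ACT) data, combined with Planck and DESI, give
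for the scalar spectral index and its running \cite{ACT1,ACT2},
\begin{equation}\label{act}
\nS=0.9743\pm0.0034\,,\qquad
a_s=\frac{\dd\nS}{\dd\ln k}=0.0062\pm0.0052\qquad(68\%)\,,
\end{equation}
while the tensor-to-scalar ratio obeys \cite{BK},
\begin{equation}\label{bk}
r<0.036\qquad(95\%)\,.
\end{equation}
The Starobinsky model,
\begin{equation}\label{staro}
f(R)=R+\frac{R^2}{6M^2}\,,
\end{equation}
predicts $\nS\simeq0.963$ with its standard reheating, well below
(\ref{act}). The preference for a higher value is driven largely by
the DESI data, so it may not be final \cite{Ferreira,SPT}.

Several remedies have been studied. A stiff era after inflation
increases the number $N$ of $e$-foldings
\cite{Zharov,Dorsch,Carrion}. An $R^3$ term changes the background
\cite{Addazi,Piva}; the resummed formula $\nS=1-4\gamma\cot(2N\gamma)$
of Ref.~\cite{Piva} shows that, for $N=55$, its coupling $\gamma^2$
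must lie between about $5\times10^{-5}$ and $9\times10^{-5}$ to fit
(\ref{act}). Excited initial states also work, if their scale
dependence is fitted to the data \cite{AshoorioonACT}.

This article concerns gravity's rainbow \cite{MS}, in which a massless
quantum of energy $\omega$ and momentum $p$ obeys
$\omega^2\tilde f^2=p^2\tilde g^2$ and probes the
Friedmann-Robertson-Walker (FRW) metric,
\begin{equation}\label{metric}
\dd s^2=-\frac{\dd t^2}{\tilde f^2}
+\frac{a^2}{\tilde g^2}\,\delta_{ij}\dd x^i\dd x^j\,.
\end{equation}
In its application to $f(R)$ inflation
\cite{Chatrabhuti,Waeming,Leyva,OO}, the energy of the probe has been
replaced by the Hubble rate,
\begin{equation}\label{old}
\tilde f^2=1+(H/M)^{2\lambda}\,,\qquad\tilde g=1\,.
\end{equation}
With this choice Odintsov and Oikonomou \cite{OO} reported
$\nS\simeq0.971$--$0.972$ for the model (\ref{staro}), with $r$ up to
the bound (\ref{bk}), provided that a kination era follows inflation
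and the reheating temperature is low or intermediate.

We shall show that the functions (\ref{old}) cannot change any
observable, and then that rainbow functions which depend on the
momentum of each mode give a better fit without kination. We keep the
functional form and the mass scale of (\ref{old}), but take,
\begin{equation}\label{new}
\tilde f=1\,,\qquad\tilde g^2=1+(p/\Lambda)^{2\lambda}\,.
\end{equation}
Our main case is the lowest local deformation $\lambda=1$, with
$\Lambda=M$. The mechanism is simple. The rainbow metric belongs to
the Jordan frame, where $H^2\simeq M^2N/3$. The ratio $H/M$ therefore
exceeds unity and changes at the rate $1/(2N)$ per $e$-folding, which
is just the size needed to move $\nS=1-2/N$ into the range (\ref{act}).

Several ingredients are known. The quartic dispersion relation is that
of Corley and Jacobson \cite{CJ}, and its de Sitter spectrum was found
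in Refs.~\cite{MB,Macher,ACD}. The effect of Lifshitz scaling on the
tilts, including the violation of the usual tensor consistency
relation, was studied in Refs.~\cite{Yamamoto,Arai}, and its relation
to rainbow metrics in Ref.~\cite{Amelino}. Spatial curvature operators
are a standard way to produce such dispersion relations
\cite{Horava,Gao1,Fujita}, and Ho\v rava-type extensions of $f(R)$
gravity appear in Ref.~\cite{Chaichian}. To our knowledge, the action
(\ref{action}), the resulting order $1/N$ shift of the Starobinsky
tilt and its agreement with the ACT data are new.

\section{General Setup: Energy-dependent Rainbow $f(R)$ Gravity and
its Perturbations}

We write $F=\partial f/\partial R$, $\kappa^2=8\pi G$ and
$V(F)=FR-f$, and assume $F>0$ and $\partial F/\partial R>0$. The
slow-roll indices are $\epsilon_1=-\dot H/H^2$ and
$\epsilon_3=\dot F/(2HF)$.

\subsection{Time-dependent Rainbow Functions}\label{nogo}

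Suppose that $\tilde f$ and $\tilde g$ are positive functions of $t$
alone, and that the metric (\ref{metric}) and its perturbations obey
the $f(R)$ field equations, as is assumed in
Refs.~\cite{Chatrabhuti,Waeming,Leyva,OO}. Define,
\begin{equation}
\dd\tau=\dd t/\tilde f\,,\qquad\bar a=a/\tilde g\,.
\end{equation}
Then (\ref{metric}) is the ordinary FRW metric. The perturbed metric
used in these works contains $\dd t$ only through $\dd t/\tilde f$, so
it becomes the ordinary perturbed metric with the same potentials. The
field equations are generally covariant, so the solutions are those of
the undeformed theory. The vacuum is also the same, since it is defined
through the conformal time $\int\dd\tau/\bar a$. Hence \emph{the scalar
and tensor spectra are exactly independent of $\tilde f(t)$ and
$\tilde g(t)$}. This is a special case of the invariance under
disformal transformations \cite{Domenech}. For the choice (\ref{old})
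with $\lambda>0$, the physical Hubble rate $\bar H=\tilde fH$ is
strictly increasing in $H$, so the correspondence between expanding
solutions is one-to-one.

It is useful to locate the origin of the $\lambda$-dependence found in
the literature. For $\tilde f\simeq(H/M)^\lambda$ and the model
(\ref{staro}), the physical slow-roll index is
$-\dd\ln\bar H/\dd\ln a=(1+\lambda)\epsilon_1\simeq M^2/(6\bar H^2)$.
Integrating, we get $N\simeq3\bar H^2/M^2$, and therefore,
\begin{equation}\label{correct}
\epsilon_1\simeq\frac{1}{2(1+\lambda)N}\,.
\end{equation}
The relation $\epsilon_1\simeq1/(2N)$ used instead in
Refs.~\cite{Leyva,OO} follows if $H$ is taken to be linear in $t$
throughout inflation, whereas $\dot H\propto H^{-2\lambda}$.
Ref.~\cite{OO} also drops the term $\ddot H/(H\dot H)=2\lambda
\epsilon_1$, whose importance was noted in Ref.~\cite{Leyva}. Inserting
(\ref{correct}) in the formulas $\nS=1-4(1+\lambda)\epsilon_1$ and
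$r=48(1+\lambda)^2\epsilon_1^2$ of Ref.~\cite{Leyva} gives $\nS=1-2/N$
and $r=12/N^2$, as it must.

\subsection{An Action for the Energy-dependent Case}

A rainbow can be observed only if different modes propagate
differently. We therefore impose two requirements. The homogeneous
background, which has $p=0$, must obey the undeformed equations. All
gravitational modes must obey the dispersion relation that follows from
(\ref{new}),
\begin{equation}\label{disp}
\omega^2=p^2\left[1+(p/\Lambda)^{2\lambda}\right],\qquad p=k/a\,,
\end{equation}
with $\Lambda$ constant in the Jordan frame, to which matter couples.
We realize them with a single action, in place of a separate field
equation for each energy.

We treat $F$ as an independent field and set
$X=-g^{\mu\nu}\partial_\mu F\partial_\nu F$. During inflation $X>0$, so
the surfaces of constant $F$ are spacelike and provide the preferred
frame. Let $\gamma_{ij}$, $D_i$, $\cR_{ij}$ and $\cR$ be their metric,
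covariant derivative, Ricci tensor and Ricci scalar. The action is,
\begin{align}\label{action}
\mathcal S=\frac{1}{2\kappa^2}\int\dd^4x\sqrt{-g}\,\bigg\{FR-V(F)
-\theta(F)\bigg[&F\Big(\cR_{ij}W\cR^{ij}-\frac38\,\cR W\cR\Big)
+\frac{9FX}{8(2FV+3X)}\,\cR W\cR\bigg]\bigg\}\,,
\end{align}
where $W=\Lambda^{-2\lambda}(-D^2)^{\lambda-1}$. It is local for
positive integer $\lambda$. For $\lambda=1$ we have $W=1/\Lambda^2$,
and the first bracketed combination is Ho\v rava's $z=2$ detailed
balance potential with the DeWitt metric of general relativity
\cite{Horava}.

The smooth function $\theta$ switches the deformation off before the
scalaron starts to oscillate and the foliation degenerates. For the
model (\ref{staro}), where $V=\frac32M^2(F-1)^2$, we may take
$\theta=1$ for $F\geq4$ and $\theta=0$ for $F\leq3$. Inflation ends at
$F\simeq1.65$, and the Einstein frame energy density is then too small
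for $F$ to return to $3$. Reheating and the later Universe are thus
described by exactly Lorentz invariant $f(R)$ gravity. Observable modes
freeze some fifty $e$-foldings before the switch, so its shape does not
matter, and we set $\theta=1$ below.

The new terms are quadratic in $\cR_{ij}$, which vanishes on a flat FRW
spacetime. Their first variation vanishes there, so the background
equations are exactly those of $f(R)$ gravity. In particular the
Friedmann equation $3FH^2+3H\dot F=V/2$ holds, and it can be written as,
\begin{equation}\label{Theta}
3F\Theta^2=\frac{2FV+3X}{4F}\,,\qquad\Theta\equiv H+\frac{\dot F}{2F}\,.
\end{equation}

For the perturbations we use the gauge $\delta F=0$,
$\gamma_{ij}=a^2e^{2\zeta}(e^h)_{ij}$, with $h_{ij}$ transverse and
traceless. The quadratic action of $f(R)$ gravity, with the constraints
solved, is \cite{Hwang,DeFelice},
\begin{equation}\label{S2}
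\mathcal S^{(2)}=\frac12\int\dd t\,\frac{\dd^3k}{(2\pi)^3}\,a^3
\left[Q_s\big(|\dot\zeta|^2-\omega^2|\zeta|^2\big)
+Q_t\big(|\dot h_{ij}|^2-\omega^2|h_{ij}|^2\big)\right],
\end{equation}
with $\omega=p$ and,
\begin{equation}\label{Q}
Q_s=\frac{3\dot F^2}{2\kappa^2F\Theta^2}
=\frac{6F\epsilon_3^2}{\kappa^2(1+\epsilon_3)^2}
=\frac{18FX}{\kappa^2(2FV+3X)}\,,\qquad Q_t=\frac{F}{4\kappa^2}\,,
\end{equation}
where the last form of $Q_s$ follows from (\ref{Theta}). At second
order the new terms involve only the linearized Ricci tensor,
\begin{equation}
\delta\cR_{ij}=-\partial_i\partial_j\zeta-\delta_{ij}\partial^2\zeta
-\tfrac12\partial^2h_{ij}\,.
\end{equation}
They contain neither the lapse nor the shift, so the linear constraints
are unchanged. In Fourier space,
\begin{equation}
\cR_{ij}\cR^{ij}\to p^4\big(6|\zeta|^2+\tfrac14|h_{ij}|^2\big)\,,\qquad
\cR^2\to16p^4|\zeta|^2\,.
\end{equation}
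The scalar part of the first combination in (\ref{action}) cancels. By
(\ref{Q}), what remains is
$-\frac12a^3Wp^4\,(Q_s|\zeta|^2+Q_t|h_{ij}|^2)$.

We conclude that \emph{the quadratic action of (\ref{action}) is
exactly (\ref{S2}), with the same $Q_s$ and $Q_t$ and with $\omega$
given by (\ref{disp})}. No slow-roll approximation has been used. There
are one scalar and two tensor modes, and since $Q_s$, $Q_t$ and
$\omega^2$ are positive, there is no ghost or gradient instability at
any wavenumber. Beyond linear order, the action in the gauge $F=F(t)$
is spatially covariant and has no time derivative of the lapse. It
therefore belongs to the class shown in Ref.~\cite{Gao2} to propagate
at most three degrees of freedom.

\subsection{Primordial Spectra}

Each mode obeys,
\begin{equation}\label{mode}
\ddot\zeta+(3+\delta)H\dot\zeta+\omega^2\zeta=0\,,\qquad
\delta=\frac{\dot Q}{HQ}\,,
\end{equation}
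with $Q=Q_s$ or $Q_t$. Since $|\dot\omega|/\omega^2\leq(1+\lambda)
H/\omega$, it is adiabatic at early times, and we place it in the
adiabatic vacuum.

Let $\lambda=1$, and define,
\begin{equation}
\mu=\frac H\Lambda\,,\qquad y=\frac1{4\mu}\,.
\end{equation}
At leading order in slow roll, $H$ and $Q$ are constant while a mode
freezes. In conformal time $\eta$, the variable $v=a\sqrt Q\,\zeta$
then obeys $v''+(k^2+\mu^2k^4\eta^2-2/\eta^2)v=0$. Writing
$v=|\eta|^{-1/2}w(\xi)$ with $\xi=-i\mu k^2\eta^2$ gives Whittaker's
equation,
\begin{equation}
\frac{\dd^2w}{\dd\xi^2}
+\Big(-\frac14+\frac{iy}{\xi}-\frac{5}{16\xi^2}\Big)w=0\,.
\end{equation}
Because $W_{iy,3/4}(\xi)\sim e^{-\xi/2}\xi^{iy}$ at large $\xi$, the
normalized positive frequency solution is,
\begin{equation}\label{v}
v=\frac{e^{-\pi y/2}}{\sqrt{2\mu k^2|\eta|}}\,W_{iy,3/4}(\xi)\,.
\end{equation}
At small $\xi$ we have $W_{iy,3/4}\simeq\Gamma(3/2)\,\xi^{-1/4}/
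\Gamma(5/4-iy)$, so the spectra are,
\begin{equation}\label{P}
\mathcal P_{\mathcal S}=\frac{H^2}{4\pi^2Q_s}\,\Phi(y)\,,\qquad
\mathcal P_T=\frac{2\kappa^2H^2}{\pi^2F}\,\Phi(y)\,,\qquad
\Phi(y)=\frac{2\pi\,y^{3/2}e^{-\pi y}}{|\Gamma(\frac54+iy)|^2}\,,
\end{equation}
evaluated at $k=aH$. The function $\Phi$ is the known de Sitter factor
\cite{Macher,ACD}, and it tends to unity for $\Lambda\gg H$. Its
logarithmic slope is,
\begin{equation}\label{s}
s(y)\equiv\frac{\dd\ln\Phi}{\dd\ln y}
=\frac32-\pi y+2y^2\sum_{j=0}^\infty\frac{1}{(j+\frac54)^2+y^2}
=\frac32-\pi y+2.395\,y^2+\mathcal O(y^4)\,.
\end{equation}
Since $\dd\ln y/\dd\ln k\simeq\epsilon_1$, we obtain for any $f(R)$,
\begin{equation}\label{general}
\nS-1=-(2-s)\epsilon_1-\delta_s\,,\qquad
n_T=-(2-s)\epsilon_1-2\epsilon_3\,,\qquad
r=\frac{48\epsilon_3^2}{(1+\epsilon_3)^2}\,.
\end{equation}
Both tilts are shifted by $s\,\epsilon_1$, while $r$ keeps its
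undeformed leading value.

We shall also need the limit $H\gg\Lambda$, where a mode freezes while
$\omega\propto p^z$ with $z=1+\lambda$. Here the slow-roll corrections
can be kept. For constant $\epsilon_1$ and $\delta$, the variable
$x=\omega/H$ scales as $a^{-b}$, and (\ref{mode}) is solved by,
\begin{equation}
\zeta=C\,x^\nu H^{(1)}_\nu(x/b)\,,\qquad b=z-\epsilon_1\,,\qquad
\nu=\frac{3-\epsilon_1+\delta}{2b}\,.
\end{equation}
Let a subscript $f$ denote the moment $x=1$. The vacuum condition
$|\zeta|^2\to1/(2a^3Q\omega)$ gives $|C|^2=\pi/[4b\,(a^3QH)_f]$, and the
limit $x\to0$ yields,
\begin{equation}\label{Hankel}
\mathcal P=\frac{\Gamma(\nu)^2(2b)^{2\nu-1}}{4\pi^3}\,
\frac{p_f^3}{Q_fH_f}\,,\qquad p_f^{\,z}=H_f\Lambda^{z-1}\,.
\end{equation}
For $z=2$ and $\epsilon_1=\delta=0$ this agrees with the $y\to0$ limit
of (\ref{P}). For general $z$ it gives (\ref{general}) with,
\begin{equation}\label{sz}
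s=3\,(1-1/z)\,.
\end{equation}
This explains the choice (\ref{new}). Had we only replaced $H$ by
$\omega$ in (\ref{old}), we would have $z=1/(1+\lambda)$ and
$s=-3\lambda$, which lowers $\nS$.

\section{Confrontation with the ACT Data}

\subsection{Starobinsky Case}

For the model (\ref{staro}) the background equation is
$\ddot H-\dot H^2/(2H)+3H\dot H+M^2H/2=0$ \cite{DeFelice}. We use
\begin{equation}
N\equiv3H^2/M^2
\end{equation}
as a clock, and denote by a prime the derivative with respect to the
number $N_e$ of $e$-foldings left. The equation becomes
$N''-N'^2/(4N)+3-3N'=0$, whose slow-roll solution is
$N'=1-1/(12N)+\mathcal O(N^{-2})$. Thus $N$ is essentially the
$e$-foldings number. Using $\epsilon_1=N'/(2N)$ and $F=1+(4N-N')/3$, we
find, with relative errors $\mathcal O(N^{-2})$,
\begin{equation}\label{bg}
F=\frac{4N+2}{3}\,,\qquad
\epsilon_3=-\frac1{2N}\Big(1-\frac7{12N}\Big)\,,\qquad
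\kappa^2Q_s=\frac2N\Big(1+\frac1{3N}\Big)\,.
\end{equation}
To leading order $\epsilon_1=1/(2N)$ and $\delta_s=1/N$, so (\ref{P})
and (\ref{general}) give,
\begin{equation}\label{main}
\nS=1-\frac{4-s}{2N}\,,\qquad r=\frac{12}{N^2}\,,\qquad
n_T=\frac{s}{2N}\,,\qquad
\mathcal P_{\mathcal S}=\frac{\kappa^2M^2N^2}{24\pi^2}\,\Phi\,,
\end{equation}
where $s$ and $\Phi$ are evaluated at
$y=(\Lambda/4M)\sqrt{3/N}$. For $\Lambda=M$ the mass drops out of $y$,
so $\nS$, $r$ and $n_T$ depend on $N$ alone, as in the undeformed model.
For $\Lambda\ll M$ the tilt saturates at $\nS=1-5/(4N)$. Eliminating $s$
and $N$ gives,
\begin{equation}\label{consistency}
n_T=\nS-1+\sqrt{r/3}\,.
\end{equation}
This leading order relation does not depend on the form of $\Phi$, so it
holds for any dispersion relation shared by scalars and tensors.

Let us check that the next order is small. Since $y\simeq0.06$ for
$\Lambda=M$, we may compute it at $y\to0$ from (\ref{Hankel}), with
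$z=2$, $b=2-1/(2N)$ and $\nu=3/4+5/(16N)$. The time variation of
$\epsilon_1$ and $\delta_s$ affects the tilt only at order $N^{-3}$.
With (\ref{bg}) and $p_f^3/H_f\propto N_f^{1/4}$ we get,
\begin{equation}
\ln\mathcal P_{\mathcal S}=\text{const}+\frac54\ln N_f
-\Big(\frac{11}{24}-\frac{5c}{8}\Big)\frac1{N_f}\,,\qquad
c=\psi(\tfrac34)+\ln4=0.3004\,,
\end{equation}
where $\psi$ is the digamma function. The freezing condition
$k^2=a^2H\Lambda$ gives $\dd N_f/\dd\ln k=-[1+1/(6N)]$ and
$N_f\simeq N-\frac12\ln\mu$, where $N$ refers to $k=aH$. Therefore,
\begin{equation}\label{NLO}
\nS=1-\frac{4-s(y)}{2N}
-\frac1{N^2}\Big[\frac23+\frac58(\ln\mu-c)\Big]\,.
\end{equation}
For $\Lambda=M$ the last term is about $5\times10^{-4}$. The omitted
terms are of order $y/N^2$ and $1/N^3$, up to powers of $\ln\mu$.

It remains to find $N$ at the pivot scale $k_*=0.05\,$Mpc$^{-1}$. In the
Einstein frame, inflation ends at $F_{end}\simeq1.65$ with energy density
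$\rho_{end}\simeq0.175M^2/\kappa^2$ \cite{Ellis}. At that moment
$3\epsilon_3^2=(1+\epsilon_3)^2$ and
$3H^2(1+\epsilon_3)^2/F=\kappa^2\rho_{end}$, so $N_{end}\simeq0.72$.
Integrating $N'$ gives
$N_e\simeq N-N_{end}+\frac1{12}\ln(N/N_{end})\simeq N-0.36$. The
scalaron then oscillates like matter until the reheating temperature
$T_R$ is reached. Entropy conservation gives,
\begin{equation}
\frac{k_*}{a_0}=H\,e^{-N_e}F_{end}^{-1/2}
\Big(\frac{\rho_R}{\rho_{end}}\Big)^{1/3}
\Big(\frac{43}{11g_*}\Big)^{1/3}\frac{T_0}{T_R}\,,\qquad
\rho_R=\frac{\pi^2}{30}g_*T_R^4\,,
\end{equation}
where $F_{end}^{-1/2}$ converts the scale factor to the Jordan frame.
With $T_0=2.7255\,$K this becomes,
\begin{equation}\label{N}
N\simeq62.6+\frac12\ln\frac N3+\frac13\ln(\kappa^2MT_R)\,.
\end{equation}
The mass follows from (\ref{main}) and
$\mathcal P_{\mathcal S}=2.1\times10^{-9}$. For reheating by the
gravitational decay of the scalaron, $T_R\simeq3.1\times10^9\,$GeV at
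$\kappa M=1.3\times10^{-5}$ \cite{Bezrukov}, and $T_R\propto M^{3/2}$.

For $\Lambda=M$ these relations are solved by $N=54.5$, for which
$y=0.0587$, $s=1.324$ and $\Phi=0.0907$. We obtain,
\begin{equation}\label{result}
\nS=0.9750\,,\qquad r=0.0040\,,\qquad n_T=0.012\,,\qquad
M=1.05\times10^{14}\,\text{GeV}\,.
\end{equation}
Table~\ref{table1} lists other cases, including the three reheating
temperatures considered in Ref.~\cite{OO}. Its entries are direct
evaluations of the formulas above. An error of one $e$-folding in
(\ref{N}) would change $\nS$ by about $5\times10^{-4}$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\Lambda/M$ & $T_R$ (GeV) & $N$ & $M$ ($10^{14}\,$GeV) & $\nS$ & $r$ & $n_T$\\
\hline
1 & $10^2$ & 48.1 & 1.14 & 0.9715 & 0.0052 & 0.014\\
1 & $10^5$ & 50.4 & 1.10 & 0.9729 & 0.0047 & 0.013\\
1 & $1.9\times10^{10}$ (decay) & 54.5 & 1.05 & 0.9750 & 0.0040 & 0.012\\
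1 & $10^{12}$ & 55.8 & 1.03 & 0.9756 & 0.0039 & 0.012\\
1 & $4\times10^{15}$ (instantaneous) & 58.6 & 1.00 & 0.9768 & 0.0035 & 0.011\\
\hline
3 & $7\times10^{9}$ (decay) & 53.9 & 0.55 & 0.9721 & 0.0041 & 0.009\\
0.1 & $2\times10^{11}$ (decay) & 55.8 & 5.3 & 0.9765 & 0.0039 & 0.013\\
0.01 & $3\times10^{12}$ (decay) & 57.3 & 29 & 0.9769 & 0.0037 & 0.013\\
\hline
\end{tabular}
\caption{Predictions for $\lambda=1$ without kination. The spectral index
is from Eq.~(\ref{NLO}); $M$, $r$ and $n_T$ are at leading order. The
$68\%$ ACT interval is $0.9709\leq\nS\leq0.9777$.}
\label{table1}
\end{table}

Every entry lies in the $68\%$ ACT interval, and $r$ is at least a factor
of six below (\ref{bk}). The value (\ref{result}) is $0.2\sigma$ from
(\ref{act}), $0.1\sigma$ from the value $0.9752\pm0.0030$ obtained with
DESI DR2 \cite{ACT2}, and $0.9\sigma$ from the value $0.9726\pm0.0028$
that includes the South Pole Telescope \cite{SPT}. It is $2.2\sigma$
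above the CMB-only result $0.9679\pm0.0033$ \cite{SPT}, so the case for
the model depends on the DESI data.

The fit is insensitive to $\Lambda$ because $s$ saturates, but it does
constrain the exponent. For $N\simeq54.5$, Eq.~(\ref{act}) requires
$s=1.25\pm0.37$. In the limit $H\gg\Lambda$, Eq.~(\ref{sz}) turns this
into $0.4\lesssim\lambda\lesssim1.2$, where $\lambda=1$ is the only
integer.

The running follows from (\ref{main}), using
$\dd/\dd\ln k\simeq-\dd/\dd N$ and $y\propto N^{-1/2}$,
\begin{equation}
a_s=-\frac{1}{4N^2}\Big(8-2s-y\frac{\dd s}{\dd y}\Big)
\simeq-4.6\times10^{-4}\,.
\end{equation}
It is $1.3\sigma$ from the central value in (\ref{act}). The model does
not produce a positive running.

\subsection{Non-Gaussianity}

The operator $F(\cR_{ij}\cR^{ij}-\frac38\cR^2)$ does not enter the scalar
quadratic action, but its coefficient exceeds $\kappa^2Q_s$ by a factor
of order $N^2$. It could therefore produce an excluded bispectrum, and
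we must check that it does not.

In terms of the Schouten tensor $P_{ij}=\cR_{ij}-\frac14\cR\gamma_{ij}$,
the combination is $P_{ij}P^{ij}-P^2$. For scalar perturbations,
$P_{ij}=-\partial_i\partial_j\zeta+\partial_i\zeta\partial_j\zeta
-\frac12\delta_{ij}(\partial\zeta)^2$, and the lapse is
$1+\dot\zeta/\Theta$. Its first order value suffices for the cubic
action \cite{Maldacena}. With $U=-F/(2\kappa^2\Lambda^2)$ and
$B=(\partial_i\partial_j\zeta)^2-(\partial^2\zeta)^2$, the cubic term is,
\begin{equation}
\mathcal S^{(3)}=\int\dd t\,\dd^3x\,\frac Ua
\Big[\Big(\frac{\dot\zeta}{\Theta}-\zeta\Big)B
-2\,\partial_i\zeta\,\partial_j\zeta\,\partial_i\partial_j\zeta\Big]\,.
\end{equation}
Let $J=\int\dd^3x\,\partial^2\zeta\,(\partial\zeta)^2$. Spatial
integration by parts gives $\int\zeta B=\frac32J$,
$\int\dot\zeta B=\frac12\dot J$ and
$\int\partial_i\zeta\,\partial_j\zeta\,\partial_i\partial_j\zeta
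=-\frac12J$. Hence,
\begin{equation}\label{S3}
\mathcal S^{(3)}=-\frac12\int\dd t
\Big[\frac Ua+\frac{\dd}{\dd t}\Big(\frac{U}{a\Theta}\Big)\Big]J
\simeq-\frac12\int\dd t\,\frac Ua\,(\epsilon_1+3\epsilon_3)\,J
\simeq-\frac{1}{3\kappa^2\Lambda^2}\int\dd\eta\,J\,.
\end{equation}
The terms of zeroth order in slow roll have cancelled.

In the equilateral configuration the six contractions of $J$ sum to
$-3k^4$. Let $u=\zeta_k^*(\eta)/\zeta_k^*(0)$ and
$P_k=|\zeta_k(0)|^2=\kappa^2NH^2\Phi/(4k^3)$. The tree-level bispectrum
$\mathcal B$ of (\ref{S3}) then obeys,
\begin{equation}
|\mathcal B|\leq\frac{2k^4P_k^3}{\kappa^2\Lambda^2}
\left|\int_{-\infty}^0u^3\,\dd\eta\right|\,.
\end{equation}
We rotate the contour to $-k\eta=e^{-i\pi/4}q/\sqrt\mu$ with $q>0$. On
this ray $u$ decays like a Gaussian, by (\ref{v}), and satisfies
$u_{qq}-2u_q/q=(q^2+i/\mu)u$. Wherever $u\neq0$ this implies
$|u|_{qq}-2|u|_q/q\geq q^2|u|$. Equality holds for,
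\begin{equation}
u_0=\frac{q^{3/2}K_{3/4}(q^2/2)}{\sqrt2\,\Gamma(3/4)}\leq1\,.
\end{equation}
The difference $|u|-u_0$ vanishes at $q=0$ and at infinity, and the
differential inequality forbids a positive maximum. Thus $|u|\leq u_0$,
and,
\begin{equation}
\int_0^\infty|u|^3\dd q\leq\int_0^\infty u_0\,\dd q
=\frac{\Gamma(1/4)}{2\Gamma(3/4)}<1.48\,.
\end{equation}
For $f_{NL}=5\mathcal B/(18P_k^2)$ we obtain, at leading order in slow
roll and for the parameters of (\ref{result}),
\begin{equation}
|f_{NL}|\leq1.48\times\frac{5N}{36}\,\mu^{3/2}\Phi<9\,.
\end{equation}
The other cubic vertices, from the last term of (\ref{action}) and from
the $f(R)$ action in the form of Ref.~\cite{Maldacena}, carry a factor
$Q_s$. Power counting gives them $f_{NL}$ of order unity; we have not
computed these smaller terms. The equilateral amplitude is thus well
below the Planck sensitivity, $f_{NL}^{\rm equil}=-26\pm47$
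\cite{PlanckNG}.

\subsection{Power-law $f(R)$ Gravity Case}

Finally we consider,
\begin{equation}
f(R)=R+\alpha M^2\left(R/M^2\right)^n\,,\qquad\alpha>0\,,
\end{equation}
with $n$ close to $2$. In slow roll, the trace equation
$3\Box F=2f-RF$ and $R\simeq12H^2$ give,
\begin{equation}
\varepsilon\equiv-\epsilon_3=\frac23\,\frac{2f-RF}{RF}
=\frac{4(n-1)}{3nF}-\beta\,,\qquad\beta=\frac{2(n-2)}{3n}\,.
\end{equation}
Inflation can end only if $F$ decreases, so $\varepsilon>0$.
Differentiation gives $\dd\ln\varepsilon/\dd\ln a=2(\varepsilon+\beta)$.
To first order in $\varepsilon$ and $\beta$ we then have
$\epsilon_1=\varepsilon$ and $\delta_s=2\varepsilon+4\beta$, and
(\ref{general}) becomes,
\begin{equation}\label{power}
\nS=1-(4-s)\,\varepsilon-\frac{8(n-2)}{3n}\,,\qquad r=48\varepsilon^2\,.
\end{equation}

For $s=0$ this is the known result for $R^n$ inflation
\cite{Motohashi}. By Sec.~\ref{nogo} it also applies to the rainbow
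function (\ref{old}), for every $\lambda$. For $n=2.1$ it gives
$\nS\lesssim0.88$, so the value $\nS\simeq0.977$ reported for this
exponent in Ref.~\cite{OO} is not attainable.

In the theory (\ref{action}) we integrate for $\varepsilon$ to get
$\varepsilon\simeq\beta/(e^{2\beta N_e}-1)\simeq1/(2N_e)-\beta/2$.
Relative to $n=2$, the spectral index is therefore shifted by
$-(4+s)(n-2)/6$. For $\alpha=1/6$, $\Lambda=M$ and the reheating of
(\ref{result}), the $68\%$ ACT interval corresponds to,
\begin{equation}
1.997\lesssim n\lesssim2.005\,.
\end{equation}
With the energy-dependent rainbow, the data select the pure $R^2$ term.

\section{Conclusions}

We have shown that time-dependent rainbow functions leave $f(R)$
inflation unchanged, and we have replaced them by a local action in which
scalar and tensor modes share one energy-dependent dispersion relation.
The inflationary background and the reheating dynamics are those of
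$f(R)$ gravity. For the Starobinsky model with the lowest local
deformation at the scalaron mass, we found $\nS\simeq0.975$ and
$r\simeq0.004$. Unlike the proposal of Ref.~\cite{OO} and the stiff
reheating scenarios, this needs no kination era. Unlike an $R^3$
correction or an excited initial state, it does not need the strength of
the deformation to be fitted, since the tilt saturates.

The result rests on the rainbow postulate that all modes obey
(\ref{disp}) with a fixed Jordan frame scale. This postulate fixes the
relative coefficients in (\ref{action}), including the value $3/8$. We
have not derived them from a symmetry or a quantum theory of gravity, nor
studied their radiative stability. The dispersion relation is also taken
as exact at $p\gtrsim\Lambda$, and not as the start of a derivative
expansion. If $\Lambda$ were constant in the Einstein frame, the shift of
the tilt would be only of order $1/N^2$. Our comparison uses published
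marginalized constraints and is not a new likelihood analysis.

The model can be tested with CMB $B$-modes. It predicts the Starobinsky
value of $r$ together with the higher $\nS$, and Eq.~(\ref{consistency})
then requires a blue tensor tilt $n_T\simeq0.012$, in place of the usual
$n_T=-r/8$.

\end{document}
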